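\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intt}{int}

\title{Artifacts in photoacoustic tomography and sonar\\
from a single oscillatory integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Frikel and Quinto's characterization of visible and
added singularities in limited data photoacoustic tomography and sonar. The
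definition of the filter already expresses the whole reconstruction as one
oscillatory integral, and the artifacts can be read off from the gradient of
its phase. The upper bounds on the wavefront set need only Fourier inversion
and integration by parts. Stationary phase in the same integral gives the lower
bound for sonar and the artifact reduction theorems. General
pseudodifferential filters and, for sonar, general compact detector sets are
allowed. The calculus of Fourier integral operators is not used.
\end{abstract}

\section{Introduction}

In photo- and thermoacoustic tomography (PAT/TAT) and in sonar, one measures
spherical means $\Mc f$ of an object $f$, with centers on only part of a
surface. A standard reconstruction is $\Mc^*P\chi\Mc f$, where $\chi$ is the
characteristic function of the detector set, $P$ is a filter and $\Mc^*$ is the
backprojection. This image misses some singularities of $f$, and it can contain
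singularities that $f$ does not have. Frikel and Quinto \cite{FQ} showed where
both kinds can occur and proved that a smooth cutoff removes the added ones.
For X-ray tomography this had been done in \cite{FQ13,Kat}.

The proof in \cite{FQ} follows a singularity through the four factors in turn.
It uses that $\Mc$ and $\Mc^*$ are Fourier integral operators (FIO) with known
canonical relations, the H\"ormander--Sato lemma, the wavefront theorem for
products, and the microlocality of $P$. The resulting sets are then computed
and composed, once for each geometry. The statements on smooth cutoffs and the
lower bound also use composition and ellipticity of FIO. The shortest versions
of the argument that we know are those of Nguyen \cite{Ng14} and of Barannyk,
Frikel and Nguyen \cite{BFN}; they likewise rest on the canonical relation and
the product and composition rules. Canonical relations are also the basis of
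\cite{BFJQ,FQ16} and of the recent work of Quinto and Rieder \cite{QR}.

Here we do not separate the factors. Let $q$ send a detector $y$ and a point $x$
to the sphere with center $y$ through $x$. Then $\Mc$ and $\Mc^*$ do nothing
but substitute $q$ into the exponentials that define $P$, and integrate. Thus
the reconstruction is an oscillatory integral whose frequency variables are
those of the filter, and nothing has to be composed. Moreover, the two nonsmooth
objects enter this integral as $\chi(y)f(z)$, in \emph{separate} variables, so no
product theorem is needed. One nonstationary phase argument then locates the
artifacts in both geometries.

The tools are classical. Lemma \ref{lem:test} is the standard way of testing a
wavefront set with nonlinear phases \cite[\S1.3]{Du}, combined with the rule for
tensor products \cite[Theorem 8.2.9]{Ho1}; we include its proof. Oscillatory
integrals for filtered backprojection go back at least to Beylkin \cite{Be}. For
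spherical means and one particular filter in the radial variable they are used
in \cite{BFN,Ng13,Ng14}, the work closest to ours, to compute symbols and the
strength of artifacts. Formula \eqref{eq:inverse} and the splitting of the cutoff
in the last paragraph of the Appendix are taken from \cite{FQ}.

Section \ref{sec:micro} collects the analytic tools. Section \ref{sec:strategy}
derives the integral and evaluates it in two ways. The four theorems of \cite{FQ}
on PAT/TAT and sonar are stated in Section \ref{sec:char} and deduced in the
Appendix. Section \ref{sec:concl} comments on the scope of the method.

\section{Microlocal Analysis and Oscillatory Integrals}\label{sec:micro}

As usual, $\Ec=C^\infty$ and $\Dc=C_c^\infty$, with duals $\Ec'$ and $\Dc'$. We
often write pairings as integrals, and we identify covectors with their
coordinate vectors. For $\vartheta\ne0$, the pair $(t,\vartheta)$ lies outside
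$\WF(u)$ if, for some $\kappa\in\Dc$ equal to one near $t$, the Fourier transform
$\widehat{\kappa u}$ decays rapidly in an open cone containing $\vartheta$.
Pseudodifferential operators of order $m$ have symbols in $S^m=S^m_{1,0}$. Such an
operator is elliptic at $(t,\vartheta)$ if its symbol has modulus at least
$c|\vartheta|^m$, $c>0$, at large frequencies in a conic neighborhood of that point.

We quote three textbook facts. Only the first is needed for the upper bounds.

\begin{description}
\item[(F1) Nonstationary phase] \cite[Theorem 7.7.1]{Ho1}. Let $h$ range over a
bounded subset of $\Dc(\Omega)$ and $\Psi$ over a bounded set of real functions in
$\Ec(\Omega)$, with $|\nabla\Psi|\ge c>0$ on $\supp h$. Then
$\int e^{i\lambda\Psi}h\dd t=O(\lambda^{-\infty})$ uniformly as $\lambda\to\infty$.

\item[(F2) Stationary phase] \cite[Theorem 7.7.5]{Ho1}, \cite[Corollary 1.1.8]{So}.
Let $\Psi(t,s)$ be smooth and real, where $t\in\Omega\subset\R^d$ and $s$ is a
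parameter. Assume that all critical points of each $\Psi(\cdot,s)$ are
nondegenerate and have critical value zero. Let $h(t,s,\lambda)$ be smooth and
vanish for $t$ outside a compact set $Q$, and let all
$\partial_{t,s}^\alpha(\lambda\partial_\lambda)^kh$ be bounded for $\lambda\ge1$,
locally uniformly in $s$. Then
$I(s,\lambda)=\lambda^{d/2}\int e^{i\lambda\Psi}h\dd t$ satisfies bounds of the same
kind. For fixed $s$,
\[I(s,\lambda)=\sum_j c_j\,h(t^j,s,\lambda)+O(\lambda^{-1}),\]
where the $t^j$ are the critical points in $Q$ and the $c_j\neq0$ do not depend on
$\lambda$. (The references treat one critical point. The implicit function
theorem, a partition of unity and (F1) give this form.)

\item[(F3) Elliptic regularity] \cite[Theorem 18.1.28]{Ho3}. If $f\in\Ec'$ and a
pseudodifferential operator $L$ is elliptic at $(x,\xi)\in\WF(f)$, then
$(x,\xi)\in\WF(Lf)$.
\end{description}

\begin{lemma}\label{lem:test}
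Let $u=u_1\otimes\dots\otimes u_k$ be a distribution on
$\Omega=\Omega_1\times\dots\times\Omega_k\subset\R^d$, let $Q\subset\Omega$ be compact,
and let $\Theta(t,\omega)$ be a smooth real function of $t\in\Omega$ and a parameter
$\omega$. Suppose that for every $t\in Q$ there is a $j$ such that
\begin{equation}\label{eq:regular}
\nabla_{t_j}\Theta(t,\omega_0)\ne0\quad\text{and}\quad
\big(t_j,\nabla_{t_j}\Theta(t,\omega_0)\big)\notin\WF(u_j).
\end{equation}
Then there are neighborhoods $U$ of $Q$ and $W$ of $\omega_0$ such that
$\langle u,he^{-i\lambda\Theta(\cdot,\omega)}\rangle=O(\lambda^{-\infty})$, uniformly for
$\omega\in W$ and for $h$ in a bounded subset of $\Dc(U)$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume $Q=\{t^0\}$. For a product cutoff $\kappa$
equal to one near $t^0$, the function $\widehat{\kappa u}$ is a product of $k$
Fourier transforms of polynomial growth. By \eqref{eq:regular} we can choose
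$\kappa$ so that the $j$th factor, and hence the product, decays rapidly in an open
cone $\Gamma\subset\R^d\setminus0$ around $\nabla_t\Theta(t^0,\omega_0)$. Take a closed
ball $G\subset\Gamma$ centered at this vector. Take relatively compact $U$ and $W$ so
small that $\kappa=1$ on $U$ and $\nabla_t\Theta(U\times W)$ lies in the concentric ball
of half the radius. Fourier inversion gives
\[
\langle u,he^{-i\lambda\Theta}\rangle=(2\pi)^{-d}\int\widehat{\kappa u}(\vartheta)
\Big(\int e^{i(t\cdot\vartheta-\lambda\Theta)}h\dd t\Big)\dd\vartheta .
\]
On $\lambda G$, which has volume $O(\lambda^d)$, the first factor is
$O(\lambda^{-\infty})$ and the second is bounded. Off $\lambda G$ we have
$|\vartheta-\lambda\nabla_t\Theta|\ge c(|\vartheta|+\lambda)$, so the second factor is
$O((|\vartheta|+\lambda)^{-\infty})$ by (F1).
\end{proof}

\section{General Strategy}\label{sec:strategy}

The object lies in an open set $X\subset\R^n$, and the detectors are the points
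$\gamma(y)$, $y\in Y$, of its boundary:
\[
\begin{array}{llll}
\text{PAT/TAT:}& X=\{x\in\R^2:|x|<1\},& Y=\R/2\pi\mathbb{Z},&\gamma(y)=(\cos y,\sin y);\\[2pt]
\text{sonar:}& X=\{x\in\R^3:x_3>0\},& Y=\R^2,&\gamma(y)=(y,0).
\end{array}
\]
The data space is $\Xi=Y\times(0,\infty)$. For $y\in Y$ and $x\in X$ put
\[
\rho(y,x)=|x-\gamma(y)|,\qquad
\n(y,x)=\nabla_x\rho=\frac{x-\gamma(y)}{\rho(y,x)},\qquad
q(y,x)=(y,\rho(y,x))\in\Xi .
\]
Let $\rho_y$ be the gradient of $\rho$ in its first argument. Then
$\rho_y=-T(y)\n$, where the matrix $T(y)$ has the orthonormal rows
$\partial_{y_j}\gamma$. If $\nu(y)$ is the inner unit normal at $\gamma(y)$, then
$\n\cdot\nu>0$. Hence $|\rho_y|<1$ and
\begin{equation}\label{eq:inverse}
x=\gamma(y)+\rho\,\Big(-T(y)^t\rho_y+\sqrt{1-|\rho_y|^2}\;\nu(y)\Big).
\end{equation}
So $x$ is a smooth function of $(y,\rho,\rho_y)$. This gives the following fact,
which is the Bolker assumption \cite{GS} for these transforms.
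\begin{description}
\item[(B)] For fixed $y$, the map $x\mapsto(\rho,\rho_y)$ is injective, and the rows
$\n,\partial_{y_1}\n,\dots,\partial_{y_{n-1}}\n$ of its Jacobian matrix form a basis
of $\R^n$.
\end{description}

Let $\mu$ be a smooth nowhere zero weight on $Y\times X$. The transform and its dual are
\[
\Mc f(y,r)=\int_{\rho(y,x)=r}\mu(y,x)f(x)\dd S(x),\qquad
\Mc^*g(x)=\int_Y\mu(v,x)\,g(q(v,x))\dd v .
\]
Circular and spherical means correspond to $\mu=1/(2\pi\rho)$ and
$\mu=1/(4\pi\rho^2)$. By a \emph{detector cutoff} we mean a bounded measurable
function $\chi$ whose support is a compact proper subset of $Y$. For
$f\in\Ec'(X)$, the truncated data $\chi\Mc f\in\Ec'(\Xi)$ are given by
\begin{equation}\label{eq:data}
\langle\chi\Mc f,h\rangle=\iint h(q(y,z))\,\mu(y,z)\,\chi(y)f(z)\dd y\dd z,
\qquad h\in\Ec(\Xi).
\end{equation}
For smooth $f$ this is integration in polar coordinates. In general it agrees with
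the product used in \cite{FQ}, because both are limits of the products with
mollifications of $\chi$.

Let $P$ be a pseudodifferential operator of order $m$ on $\Xi$, properly supported
in the case of sonar. We study
\[\Lc_\chi=\Mc^*P\chi\Mc:\Ec'(X)\to\Dc'(X).\]

\subsection{The reconstruction as one integral}

Fix a compact set $X_0\subset X$ and let $\supp f\subset X_0$. Then $g=\chi\Mc f$ is
supported in the compact set $Z=q(\supp\chi\times X_0)$. This set lies in a
coordinate patch $Y_0\times(0,\infty)\subset\R^n$, where $Y_0$ is an open interval or
$\R^2$. Choose $\kappa\in\Dc(Y_0\times(0,\infty))$ equal to one near $Z$.

The kernel of $P$ is smooth off the diagonal, so $g\mapsto(1-\kappa)Pg$ has a smooth
kernel on distributions supported in $Z$. Its output vanishes for $y$ outside a
fixed compact set, since $Y$ is compact or $P$ is properly supported. The
corresponding part of $\Lc_\chi$ therefore has a smooth kernel. It affects none of
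our assertions, and we drop it. What remains of $Pg$ is
\[
\kappa P\kappa g(s)=(2\pi)^{-n}\int e^{is\cdot\zeta}p(s,\zeta)\,\hat g(\zeta)\dd\zeta,
\]
where $p\in S^m$ has compact support in $s$ and is a symbol of $P$ near $Z$. Now
express $\hat g$ by \eqref{eq:data}, put $s=q(v,x)$, and integrate against
$\mu(v,x)\dd v$. With $\zeta=(\eta,\tau)\in\R^{n-1}\times\R$ we get
\begin{equation}\label{eq:main}
\Lc_\chi f(x)=\int e^{i\Phi}\,w\,\chi(y)f(z)\dd v\dd y\dd z\dd\zeta,
\end{equation}
where
\begin{align*}
\Phi&=\zeta\cdot\big(q(v,x)-q(y,z)\big)=\eta\cdot(v-y)+\tau\big(\rho(v,x)-\rho(y,z)\big),\\
w(x,v,y,z,\zeta)&=(2\pi)^{-n}\,p(q(v,x),\zeta)\,\mu(v,x)\,\mu(y,z).
\end{align*}

Since $|\rho_y|<1$ and $|\n|=1$, the vector
$\nabla_{v,x}(\zeta\cdot q(v,x))=(\eta+\tau\rho_y,\tau\n)$ has length between $|\zeta|/2$
and $2|\zeta|$. So for $\xi\in\R^n$,
\begin{equation}\label{eq:far}
\big|\nabla_{v,x}\big(\zeta\cdot q(v,x)-x\cdot\xi\big)\big|\ge\tfrac18(|\zeta|+|\xi|)
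\qquad\text{unless}\quad \tfrac13|\xi|\le|\zeta|\le3|\xi| .
\end{equation}
In \eqref{eq:main} the $\zeta$-integration is done last. By (F1) and
\eqref{eq:far} with $\xi=0$, it converges absolutely after pairing with a test
function of $x$, and it converges pointwise if $\chi$ and $f$ are smooth.

In view of \eqref{eq:far} we fix $\beta\in\Dc(\R^n\setminus0)$ equal to one for
$\frac13\le|\zeta|\le3$, and set
\[w_\lambda=\lambda^{-m}\beta(\zeta)\,w(x,v,y,z,\lambda\zeta),\qquad\lambda\ge1 .\]
Because $p\in S^m$, the family $(\lambda\partial_\lambda)^kw_\lambda$ is bounded in
$C^\infty$ for each $k\geq 0$. It vanishes unless $(v,\zeta)$ lies in a fixed compact
set $B$.

\subsection{Arbitrary cutoffs}

\begin{theorem}\label{thm:key}
Let $\chi$ be a detector cutoff, $f\in\Ec'(X)$ and
$(x_0,\xi_0)\in\WF(\Lc_\chi f)$. Then there are $y\in\supp\chi$, $z\in X$ and
$\alpha\ne0$ with
\begin{equation}\label{eq:source}
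\xi_0=\alpha\n(y,x_0),\qquad\rho(y,z)=\rho(y,x_0),\qquad(z,\alpha\n(y,z))\in\WF(f),
\end{equation}
and such that either $z=x_0$ or $\big(y,\alpha T(y)(x_0-z)\big)\in\WF(\chi)$.
\end{theorem}

\begin{proof}
We may assume $|\xi_0|=1$. Pair \eqref{eq:main} with
$\psi(x)e^{-i\lambda x\cdot\omega}$, where $\psi\in\Dc(X)$ and $|\omega|=1$. Where
$\beta(\zeta/\lambda)\neq1$, the $(v,x)$-integral is $O((|\zeta|+\lambda)^{-\infty})$ by
\eqref{eq:far} and (F1), while the $(y,z)$-integral $\hat g(\zeta)$ has polynomial
growth. So we may insert $\beta(\zeta/\lambda)$ and rescale $\zeta$:
\begin{equation}\label{eq:FT}
\widehat{\psi\Lc_\chi f}(\lambda\omega)
=\lambda^{n+m}\big\langle1\otimes\chi\otimes f,\ \psi\,w_\lambda\,e^{-i\lambda\Theta}\big\rangle
+O(\lambda^{-\infty}),
\end{equation}
uniformly in $\omega$. Here $1$ is the constant function of $(x,v,\zeta)$, and
\[\Theta=x\cdot\omega+\eta\cdot(y-v)+\tau\big(\rho(y,z)-\rho(v,x)\big).\]

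Let $Q=\{x_0\}\times B\times\supp\chi\times\supp f$ and $\omega_0=\xi_0$. We may cut off
$w_\lambda$ in $(y,z)$ to any neighborhood of $\supp(\chi\otimes f)$. So if Lemma
\ref{lem:test} applied, \eqref{eq:FT} would decay rapidly for $\omega$ near $\xi_0$ and
$\psi$ supported near $x_0$, contrary to the hypothesis. Hence at some point of $Q$,
condition \eqref{eq:regular} fails for all three factors.

The factor $1$ is smooth, so at this point the derivatives of $\Theta$ in $\eta$,
$\tau$, $x$ and $v$ vanish:
\[
v=y,\qquad\rho(y,z)=\rho(y,x_0),\qquad\xi_0=\tau\n(y,x_0),\qquad\eta=-\tau\rho_y(y,x_0).
\]
In particular $\nabla_z\Theta=\tau\n(y,z)\ne0$, so the failure for $f$ means that
$(z,\tau\n(y,z))\in\WF(f)$. This is \eqref{eq:source} with $\alpha=\tau$. The failure
for $\chi$ means that
\[
\nabla_y\Theta=\tau\big(\rho_y(y,z)-\rho_y(y,x_0)\big)=\frac{\tau\,T(y)(x_0-z)}{\rho(y,x_0)}
\]
either belongs to $\WF(\chi)$ above $y$ or is zero. If it is zero, then $z=x_0$ by (B).
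\end{proof}

\subsection{Smooth cutoffs}

\begin{theorem}\label{thm:smooth}
If $\vp$ is a smooth detector cutoff, then $\Lc_\vp$ is a pseudodifferential
operator of order $m+1-n$. Let $x_0\in X$, $\xi_0\neq0$, and suppose that
$\xi_0=\alpha\n(y,x_0)$ for exactly one pair $(y,\alpha)\in\supp\vp\times\R$. If
$\vp(y)\ne0$ and $P$ is elliptic at
$\big(q(y,x_0),\alpha(-\rho_y(y,x_0),1)\big)$, then $\Lc_\vp$ is elliptic at $(x_0,\xi_0)$.
\end{theorem}

\begin{proof}
Let $\psi\in\Dc(X)$ and $X_0=\supp\psi$. Fourier inversion gives
\[
\Lc_\vp(\psi f)(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\hat f(\xi)\dd\xi,
\qquad
\sigma(x,\xi)=e^{-ix\cdot\xi}\Lc_\vp\big(\psi e^{i\langle\cdot,\xi\rangle}\big)(x).
\]
The function $\sigma$ is smooth, and for the first claim it suffices to show that
$\sigma\in S^{m+1-n}$ for every $\psi$. Compute it by \eqref{eq:main}, with
$\xi=\lambda\omega$ and $|\omega|=1$. Applying \eqref{eq:far} and (F1), this time in
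$(y,z)$, we may again insert $\beta(\zeta/\lambda)$. Up to an error that is
$O(\lambda^{-\infty})$ with all its derivatives, locally uniformly in $x$,
\[
\sigma(x,\lambda\omega)=\lambda^{n+m}\int e^{i\lambda\Psi}\,w_\lambda\,\vp(y)\psi(z)
\dd v\dd y\dd z\dd\zeta,\qquad\Psi=\Phi+(z-x)\cdot\omega .
\]
The critical points of $\Psi$ in the $4n-2$ variables of integration are given by
\begin{equation}\label{eq:crit}
v=y,\qquad\rho(v,x)=\rho(y,z),\qquad
-\eta=\tau\rho_y(v,x)=\tau\rho_y(y,z),\qquad\omega=\tau\n(y,z).
\end{equation}
Thus $\tau=\pm1$, $z=x$ by (B), and $\Psi=0$.

These points are nondegenerate. Indeed, a null vector
$(\dot v,\dot y,\dot z,\dot\eta,\dot\tau)$ of the Hessian solves the linearization of
\eqref{eq:crit}. The first three relations give in turn $\dot v=\dot y$,
$\n\cdot\dot z=0$ and $\partial_{y_j}\n\cdot\dot z=0$ for all $j$, so $\dot z=0$ by (B).
The last relation then gives $\dot\tau\n+\tau\sum_j\dot y_j\partial_{y_j}\n=0$, so
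$\dot\tau=0$ and $\dot y=0$, again by (B). Finally $\dot\eta=0$ by the third relation.

Now (F2), with parameter $s=(x,\omega)$, gives the symbol estimates for $\sigma$ in
polar coordinates, with order $n+m-(2n-1)=m+1-n$.

For the second claim take $|\xi_0|=1$ and $\psi=1$ near $x_0$. Exactly one critical
point has $y\in\supp\vp$. There $\zeta=\alpha(-\rho_y(y,x_0),1)$ has length between $1$
and $\sqrt2$, so $\beta(\zeta)=1$. By (F2),
\[
\sigma(x_0,\lambda\xi_0)=c\,\lambda^{1-n}\vp(y)\,\mu(y,x_0)^2\,p(q(y,x_0),\lambda\zeta)
+O(\lambda^{m-n}),\qquad c\ne0 .
\]
So $\lambda^{n-1-m}\sigma(x,\lambda\omega)$ stays away from zero at $(x_0,\xi_0)$ for large
$\lambda$. Its derivatives in $(x,\omega)$ are bounded uniformly in $\lambda$, so the same
holds in a neighborhood.
\end{proof}

\section{Limited Data Artifacts in PAT/TAT and Sonar}\label{sec:char}

The four theorems below are those of \cite[Section 4]{FQ}. They hold for every
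smooth nowhere zero weight $\mu$, and their proofs are in the Appendix. For
$E\subset Y$, the covectors that can be seen from $E$ form the set
\[\Vc_E=\{(x,\alpha\n(y,x)):x\in X,\ y\in E,\ \alpha\ne0\}.\]

\subsection{Photo- and thermoacoustic tomography (circular means)}

Here $X$ is the unit disk, and the detectors occupy an arc $[a,b]$ with
$b-a<2\pi$. Artifacts can appear on circles centered at the ends of the arc:
\begin{align*}
\Ac_{\{a,b\}}(f)=\big\{(x,\alpha\n(y,x)):\ &x\in X,\ y\in\{a,b\},\ \alpha\ne0,
\text{ and for some }z\in X,\\
&\rho(y,z)=\rho(y,x)\text{ and }(z,\alpha\n(y,z))\in\WF(f)\big\}.
\end{align*}

\begin{theorem}[Visible and added singularities in PAT/TAT]\label{thm:pat}
For every pseudodifferential operator $P$ on $\Xi$ and every $f\in\Ec'(X)$,
\[\WF(\Mc^*P\chi_{[a,b]}\Mc f)\subset\big(\WF(f)\cap\Vc_{[a,b]}\big)\cup\Ac_{\{a,b\}}(f).\]
\end{theorem}

\begin{theorem}[Artifact reduction in PAT/TAT]\label{thm:patred}
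With $P$ as above and $\vp$ smooth and supported in $(a,b)$, the operator
$\Lc_\vp=\Mc^*P\vp\Mc$ is pseudodifferential, and
$\WF(\Lc_\vp f)\subset\WF(f)\cap\Vc_{[a,b]}$ for all $f\in\Ec'(X)$.
\end{theorem}

\subsection{Sonar (spherical means centered on a plane)}

Here $X$ is the upper half space, and the detectors occupy a compact set
$K\subset\R^2$ with nonempty interior. No regularity of its boundary is assumed.
Write $x'=(x_1,x_2)$ and $N(K)=\WF(\chi_K)$. Let $S(y,r)$ be the sphere of radius $r$
about $(y,0)$. For $\eta\in\R^2\setminus0$ and a unit vector $\n$, consider the
vertical circle
\[C(y,r,\eta,\n)=\{x\in S(y,r):x'-y\in r\n'+\R\eta\}.\]
The set of possible artifacts is
\begin{align*}
\Ac_K(f)=\big\{(x,\alpha\n(y,x)):\ &(y,\eta)\in N(K),\ r>0,\ \alpha\ne0,\ z\in S(y,r)\cap X,\\
&(z,\alpha\n(y,z))\in\WF(f),\ x\in C(y,r,\eta,\n(y,z))\cap X\big\}.
\end{align*}
We call $P$ \emph{elliptic on the range of $\Mc$} if it is elliptic at every
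$((y,r),\alpha(\eta,1))$ with $\alpha\ne0$ and $|\eta|<1$. These are the covectors at
which data $\Mc f$ can be singular; they form the set $T_{\mathcal S}$ of \cite{FQ}.

\begin{theorem}[Visible and added singularities in sonar]\label{thm:sonar}
For every properly supported pseudodifferential operator $P$ on $\Xi$ and every
$f\in\Ec'(X)$,
\begin{equation}\label{eq:upper}
\WF(\Mc^*P\chi_K\Mc f)\subset\big(\WF(f)\cap\Vc_K\big)\cup\Ac_K(f).
\end{equation}
When $P$ is elliptic on the range of $\Mc$, we also have
\begin{equation}\label{eq:lower}
\WF(f)\cap\Vc_{\intt K}\subset\WF(\Mc^*P\chi_K\Mc f).
\end{equation}
\end{theorem}

\begin{theorem}[Artifact reduction in sonar]\label{thm:sonarred}
Let $P$ be a properly supported pseudodifferential operator on $\Xi$, and let
$\vp\in\Dc(\intt K)$ equal one on an open set $K'$. Then $\Lc_\vp=\Mc^*P\vp\Mc$ is
pseudodifferential, and $\WF(\Lc_\vp f)\subset\WF(f)\cap\Vc_K$ for all $f\in\Ec'(X)$.
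When $P$ is elliptic on the range of $\Mc$, the operator $\Lc_\vp$ is elliptic on
$\Vc_{K'}$, and $\WF(f)\cap\Vc_{K'}\subset\WF(\Lc_\vp f)$.
\end{theorem}

\section{Concluding Remarks}\label{sec:concl}

Theorem \ref{thm:key} explains both artifact patterns by one rule. A detector can
move a singularity from $z$ to another point $x$ only if the two points are equally
far from it and the component of the chord $x-z$ tangent to the detector surface
is, up to sign, a singular direction of the cutoff. At an end of an arc, or at a
corner of $K$, every direction is singular, and artifacts may fill the whole circle
or sphere within $X$. At a smooth boundary point of $K$ only the normal directions
are singular, and artifacts are confined to a semicircle.

The proof is short because it uses the explicit form of $\Mc$ as a weighted
integral over spheres. The paradigm of \cite[Section 3]{FQ} applies also to
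abstract FIO, which we do not treat. Nor do we measure the strength of the
artifacts; for that see \cite{BFN,Ng14}.

\appendix
\section{Proofs of Theorems \ref{thm:pat}, \ref{thm:patred}, \ref{thm:sonar}, and
\ref{thm:sonarred}}

\begin{proof}[Proof of Theorem \ref{thm:pat} and of \eqref{eq:upper}]
Let $E=[a,b]$ or $E=K$, let $(x,\xi)\in\WF(\Lc_{\chi_E}f)$, and take $y\in E$, $z$ and
$\alpha$ from Theorem \ref{thm:key}. If $z=x$, then \eqref{eq:source} gives
$(x,\xi)\in\WF(f)\cap\Vc_E$. Otherwise $(y,\eta)\in\WF(\chi_E)$, where
$\eta=\alpha T(y)(x-z)$. For the arc this forces $y\in\{a,b\}$, and
\eqref{eq:source} gives $(x,\xi)\in\Ac_{\{a,b\}}(f)$. For sonar, $(y,\eta)\in N(K)$ and
$\eta=\alpha(x'-z')$. With $r=\rho(y,x)=\rho(y,z)$ we have
\[x'-y=(z'-y)+(x'-z')=r\,\n(y,z)'+\eta/\alpha .\]
So $x\in C(y,r,\eta,\n(y,z))$ and $(x,\xi)\in\Ac_K(f)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:patred} and \ref{thm:sonarred}]
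By Theorem \ref{thm:smooth}, $\Lc_\vp$ is pseudodifferential. Since $\WF(\vp)$ is
empty, only the case $z=x_0$ occurs in Theorem \ref{thm:key}, so
$\WF(\Lc_\vp f)\subset\WF(f)\cap\Vc_{\supp\vp}$. For sonar, let
$(x,\xi)=(x,\alpha\n(y,x))$ with $y\in K'$. The pair $(y,\alpha)$ is unique, because
the line $x+\R\xi$ meets the detector plane only once. Also $\vp(y)=1$ and
$|\rho_y|<1$. So if $P$ is elliptic on the range of $\Mc$, then $\Lc_\vp$ is elliptic
at $(x,\xi)$ by Theorem \ref{thm:smooth}. The last inclusion follows from (F3).
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $(x,\xi)\in\WF(f)$ with $\xi=\alpha\n(y,x)$ and $y\in\intt K$. Choose
$\vp\in\Dc(\intt K)$ equal to one near $y$, and write
$\Lc_{\chi_K}f=\Lc_\vp f+\Lc_{\chi_K-\vp}f$. Theorem \ref{thm:sonarred} gives
$(x,\xi)\in\WF(\Lc_\vp f)$. The only detector on the line $x+\R\xi$ is $\gamma(y)$, and
$y\notin\supp(\chi_K-\vp)$, so Theorem \ref{thm:key} gives
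$(x,\xi)\notin\WF(\Lc_{\chi_K-\vp}f)$. Hence $(x,\xi)\in\WF(\Lc_{\chi_K}f)$, which
completes the proof of Theorem \ref{thm:sonar}.
\end{proof}

\end{document}
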